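\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dg}{^{\circ}}
\newcommand{\osc}{\operatorname{osc}}
\begin{document}

\begin{center}
\textbf{STRICTLY CONVEX DOMAINS WITHOUT STEINER NETWORKS,\\
AND THE SHARP PINCHING CONSTANTS}\\
Claude. Autonomous unpublished manuscript
\end{center}\vspace{.3cm}
\begin{center}ABSTRACT\end{center}
We construct a strictly convex planar domain with analytic boundary
that supports no Steiner network with Neumann boundary conditions,
other than its critical chords. This answers a question of Freire. We
also determine, for each of the three types of network, the largest
ratio of curvatures that guarantees existence. It is $4+2\sqrt3$ for
triodes, the same for double triodes (under Freire's condition on the
critical chords), and $(5+\sqrt{21})/2$ for hexagonal cells.
\vspace{.6cm}

\textbf{0. Introduction.}

The motion of planar networks by curvature was derived in \cite{BR}
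from a model of phase separation, and its singularities were studied
in \cite{MNT}. With free boundary conditions, its steady states in a
domain $D$ are the `Steiner networks'. These are embedded graphs with
straight edges, which meet in threes at angles $2\pi/3$ and reach
$\partial D$ orthogonally. The trivial examples are the critical
chords (double normals).

The existence problem was taken up in \cite{F}. There Freire shows
that a nontrivial Steiner network in a strictly convex domain is a
triode, a double triode or a hexagonal cell. For each type he gives
examples of nonexistence, and a sufficient condition for existence
involving the ratio $r_{max}/r_{min}$ of the extreme radii of
curvature. He asks whether a single domain can lack all three types.
\vspace{.2cm}

It can (Theorem 6.1). \emph{There is a strictly convex domain with
analytic boundary and $r_{max}/r_{min}<11$ whose only Steiner networks
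are critical chords. The same is true of all smooth strictly convex
domains close to it in the Hausdorff metric.}\vspace{.2cm}

We also find the best constant in each of Freire's three pinching
results (Theorems 3.1, 4.1 and 5.1):
\begin{center}
\begin{tabular}{l|c|c}
 & constant in \cite{F} & best constant\\ \hline
triodes & $1.866\ldots$ & $\Lambda_3=4+2\sqrt3=7.464\ldots$\\
double triodes & $1.866\ldots$ & $\Lambda_3$\\
hexagonal cells & $1.188\ldots$ & $\Lambda_6=(5+\sqrt{21})/2=4.791\ldots$
\end{tabular}
\end{center}
\emph{In each case a network exists if $r_{max}/r_{min}$ is at most
the constant in the last column, and this is false for any larger
constant.} The disk has no double triode, so the second line needs a
further hypothesis. As in \cite{F}, it is that $D$ has exactly two
critical chords, at an angle greater than $\pi/3$.\vspace{.2cm}

\emph{Section 1} fixes notation. In \emph{Section 2} we observe that
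containment in $D$ follows from positivity of the edge lengths. This
turns Freire's constructions into necessary and sufficient criteria,
linear in the radius of curvature. The results for triodes and double
triodes (\emph{Sections 3 and 4}) then follow quickly. Hexagonal cells
(\emph{Section 5}) are harder. We do not show that a prescribed
critical direction carries a cell. Instead we show that the largest and
the smallest circumscribed equiangular hexagons cannot both fail to
produce one.

The domain without networks is built in \emph{Section 6}. It raises
the question of the infimum $\Lambda_*$ of $r_{max}/r_{min}$ over all
such domains. We prove $\Lambda_3<\Lambda_*<11$, but do not determine
$\Lambda_*$.\vspace{.2cm}

Triples of concurrent normals at angles $2\pi/3$ exist on every smooth
convex curve if their common point may lie outside it \cite{T}; see
\cite{CL} for later extensions. The linearized stability of Steiner
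trees is treated in \cite{IY}. From \cite{F} we take the classification,
the support-function setting, the triangle functions and the holonomy.
We also take from there the device of perturbing a curve for which
every direction is critical, so that only chosen critical directions
remain.\vspace{.5cm}

\textbf{1. Support functions.}\vspace{.2cm}

\emph{1.1 Notation.} Let $S=\mathbb R/2\pi\mathbb Z$,
$T(\theta)=(\cos\theta,\sin\theta)$ and
$N(\theta)=(-\sin\theta,\cos\theta)$. Throughout, a \emph{domain} is a
bounded convex open set $D\subset\mathbb R^2$ with support function
$p\in C^2(S)$ and radius of curvature $r=p''+p>0$. Its \emph{ratio} is
$r_{max}/r_{min}$. The boundary is parametrized by
$$B=-pN+p'T,\qquad B'=rT.$$
The inner normal at $B(\theta)$ is $N(\theta)$, and the normal line is
$n(\theta)=\{X:\langle X,T(\theta)\rangle=p'(\theta)\}$. Angles are
often written in degrees, but derivatives and integrals are always
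taken in radians.

We use four sums of translates of $p$:
\begin{align*}
b(\theta)&=p(\theta)+p(\theta+\pi), &
h(\theta)&=\textstyle\sum_{j=0}^2p(\theta+2j\pi/3),\\
Y(\theta)&=b(\theta-\pi/3)+b(\theta+\pi/3), &
G(\theta)&=\textstyle\sum_{j=0}^5p(\theta+j\pi/3).
\end{align*}
Here $b$ is the width, whose critical points mod $\pi$ correspond to
the critical chords. The functions $h,Y,G$ are proportional to the
perimeters of a circumscribed equilateral triangle, $60\dg$
parallelogram and equiangular hexagon. Note that
$$G=Y+b=h+h(\cdot+\pi).\eqno(1.1)$$

Given $\Lambda>1$, put
$$m=\frac1{\Lambda-1},\qquad \kappa=\frac{\sqrt3}2\,m.$$
After a dilation, any domain of ratio at most $\Lambda$ satisfies
$$r=m+\rho,\qquad 0\le\rho\le1,\qquad
\int_S\rho(\theta)T(\theta)\,d\theta=0.\eqno(1.2)$$
The values of $\kappa$ corresponding to $\Lambda_3$ and $\Lambda_6$ are
$$\kappa_3=1-\frac{\sqrt3}2,\qquad\kappa_6=\frac{\sqrt7-\sqrt3}4.$$

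\emph{1.2 Curves made of circular arcs.} Let $\rho$ be an even step
function on $S$ with $0\le\rho\le1$ and
$\int_0^\pi\rho(\theta)\cos\theta\,d\theta=0$. Then
$$p_0(\theta)=m+\int_0^\theta\rho(\tau)\sin(\theta-\tau)\,d\tau\eqno(1.3)$$
is even, $2\pi$-periodic, $C^1$ and piecewise smooth, and satisfies
(1.2). We call $p_0$ a \emph{model} for $\Lambda$. The next lemma
locates the critical points of $b,h,Y,G$ for a model.\vspace{.2cm}

\textbf{Lemma 1.1.} \emph{Let $0<L<\pi$, and let $F$ be even,
$2L$-periodic, $C^1$ and piecewise smooth. Suppose that on $(0,L)$,
$F''+F$ is a step function with jumps $J_i$ at points $s_i$. Then on
$(0,L)$
$$F'=-\sum_iJ_i\Gamma_{s_i},\qquad
\Gamma_s(\theta)=\frac{\sin(\min\{\theta,s\})\,\sin(L-\max\{\theta,s\})}{\sin L}>0.$$
In particular, $F$ is constant if there are no jumps.}

\emph{Proof.} Both sides solve $f''+f=\sum J_i\delta_{s_i}$ with
$f(0)=f(L)=0$. The solution is unique because $L<\pi$.\vspace{.5cm}

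\textbf{2. Criteria for existence.}\vspace{.2cm}

We use the classification in \cite{F}, Proposition 2.1: \emph{a
Steiner network in a strictly convex domain is a critical chord, a
triode, a double triode or a hexagonal cell.} Edges ending on
$\partial D$ will be called \emph{legs}. A triode has one junction and
three legs. A double triode has two junctions, joined by a
\emph{bridge}, and four legs. A hexagonal cell is a convex equiangular
hexagon with six legs.\vspace{.2cm}

\textbf{Lemma 2.1.} \emph{Consider a finite graph in the plane whose
edges are segments of positive length. Suppose every vertex is either
an end lying on $\partial D$ or a triple junction with angles
$2\pi/3$. Then the junctions lie in $D$.}

\emph{Proof.} Let $K$ be the convex hull of the vertices. A junction
is interior to the triangle spanned by its three neighbors, hence to
$K$. So all extreme points of $K$ are ends, and $K\subset\bar D$.
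\vspace{.2cm}

A graph of one of the three types, with the correct edge directions,
is embedded as soon as its edges have positive length. By the lemma,
it is therefore enough to compute signed lengths.\vspace{.2cm}

\emph{2.1 Triodes.} Freire's triangle functions are
$$u(\theta)=\int_0^{2\pi/3}r(\theta+\tau)\sin(\tau-\tfrac\pi6)\,d\tau,\qquad
v(\theta)=\int_0^{2\pi/3}r(\theta-\tau)\sin(\tau-\tfrac\pi6)\,d\tau.$$
Since
$u(\theta)=\langle B(\theta+\frac{2\pi}3)-B(\theta),T(\theta+\frac{2\pi}3)\rangle$,
the line $n(\theta+\frac{2\pi}3)$ meets $n(\theta)$ at
$B(\theta)+\frac2{\sqrt3}u(\theta)N(\theta)$. The same holds for
$n(\theta-\frac{2\pi}3)$, with $v$ in place of $u$. The three vectors
$T(\theta+2j\pi/3)$ add up to zero, so the three normals are concurrent
exactly when $h'(\theta)=0$. In that case $u(\theta)=v(\theta)$. We
obtain:\vspace{.1cm}

\textbf{(T)} \emph{There is a triode with ends $B(\theta+2j\pi/3)$ if
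and only if $h'(\theta)=0$ and $u(\theta+2j\pi/3)>0$ for $j=0,1,2$.}
\vspace{.2cm}

\emph{2.2 Double triodes.} Let $P$ be the intersection of the lines
$n(\theta\pm\frac\pi3)$, and $\bar P$ that of
$n(\theta+\pi\pm\frac\pi3)$. From
$T(\theta\pm\frac\pi3)=\frac12T(\theta)\pm\frac{\sqrt3}2N(\theta)$ we find
$$\langle P-\bar P,T(\theta)\rangle=Y'(\theta),\qquad
\sqrt3\,\langle\bar P-P,N(\theta)\rangle=b'(\theta-\tfrac\pi3)-b'(\theta+\tfrac\pi3).$$
The legs leave $P$ in the directions $-N(\theta\pm\frac\pi3)$, so the
bridge must leave it in the direction $N(\theta)$. Hence:\vspace{.1cm}

\textbf{(DT)} \emph{There is a double triode with ends
$B(\theta\pm\frac\pi3)$, $B(\theta+\pi\pm\frac\pi3)$ if and only if
$Y'(\theta)=0$ and the following five numbers are positive:}
$$b'(\theta-\tfrac\pi3),\quad u(\theta-\tfrac\pi3),\quad v(\theta+\tfrac\pi3),\quad
u(\theta+\tfrac{2\pi}3),\quad v(\theta+\tfrac{4\pi}3).$$

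\emph{2.3 Hexagonal cells.} Put $\theta_j=\theta+j\pi/3$, with $j$ taken
mod 6, and
$$c_j=\int_{-\pi/6}^{\pi/6}r(\theta_j+\tau)\cos\tau\,d\tau,\qquad
d_j=\int_{-\pi/6}^{\pi/6}r(\theta_j+\tau)\sin\tau\,d\tau.$$
Then
$B(\theta_j+\frac\pi6)-B(\theta_j-\frac\pi6)=c_jT(\theta_j)+d_jN(\theta_j)$.
We look for vertices
$X_j=B(\theta_j-\frac\pi6)+x_jN(\theta_j-\frac\pi6)$ with
$X_{j+1}-X_j=\ell_jT(\theta_j)$. In components this says
$$x_{j+1}=x_j-\tfrac2{\sqrt3}d_j,\qquad \ell_j=c_j-\tfrac12(x_j+x_{j+1}).$$
The system is solvable exactly when the holonomy
$$\sum_jd_j=\int_{-\pi/6}^{\pi/6}(G''+G)(\theta+\tau)\sin\tau\,d\tau=G'(\theta+\tfrac\pi6)$$
vanishes. The remaining freedom is to add a constant to all the $x_j$
and subtract it from all the $\ell_j$. So all twelve lengths can be
made positive if and only if $\ell_i+x_j>0$ for all $i,j$.

For $j=1,0$, the number $\frac{\sqrt3}2(\ell_0+x_j)$ equals
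$\frac{\sqrt3}2c_0\mp\frac12d_0$, which is always positive. For $j=2$
and $j=-1$ it equals
$$\tfrac{\sqrt3}2c_0-\tfrac12d_0-d_1=v(\theta+\tfrac\pi2),\qquad
\tfrac{\sqrt3}2c_0+\tfrac12d_0+d_{-1}=u(\theta-\tfrac\pi2).$$
For $j=3$ and $j=-2$ it equals
$$\sigma_\pm(\theta):=\tfrac{\sqrt3}2c_0\mp(\tfrac12d_0+d_{\pm1}+d_{\pm2}).\eqno(2.1)$$
Thus:\vspace{.1cm}

\textbf{(H)} \emph{There is a hexagonal cell with ends
$B(\theta_j+\frac\pi6)$ if and only if $G'(\theta+\frac\pi6)=0$ and
$u(\theta_j+\frac\pi6)$, $v(\theta_j+\frac\pi6)$, $\sigma_\pm(\theta_j)$
are positive for all $j$. There is then a one-parameter family of such
cells.}\vspace{.2cm}

\emph{2.4 Stability and smoothing.} Every quantity in the three
criteria is a fixed linear combination of translates of $p$ and $p'$,
so it is defined for any $p\in C^1(S)$. We say that $p$ \emph{excludes}
a type of network if, at every solution $\theta$ of the equation in its
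criterion, one of the numbers required to be positive is strictly
negative. By compactness of $S$, this is an open condition in $C^1(S)$.

Among domains, it is also open in the Hausdorff metric. Indeed, let
$D_n\to D$ and $\theta_n\to\theta$. Every limit point of
$B_n(\theta_n)$ lies in $\bar D$ and on the support line with normal
$N(\theta)$, so it equals $B(\theta)$. Thus $B_n\to B$ uniformly, that
is, $p_n\to p$ in $C^1$.\vspace{.2cm}

\textbf{Lemma 2.2.} \emph{Let $p_0$ be a model for $\Lambda$. Suppose
there are smooth functions $q$, of arbitrarily small $C^2$ norm, such
that $p_0+q$ excludes certain types. Then for every $\Lambda'>\Lambda$
there is a domain of ratio less than $\Lambda'$ whose support function
is a trigonometric polynomial excluding the same types. It is even if
$q$ is even.}

\emph{Proof.} Choose $q$ so that $m+\rho+q''+q$ takes values in an
interval $[a,a']$ with $a>0$ and $a'/a<\Lambda'$. The Fej\'er means of
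$p_0+q$ converge to it in $C^1$. Their radii of curvature lie in
$[a,a']$, because the Fej\'er kernel is nonnegative.\vspace{.5cm}

\textbf{3. Triodes.}\vspace{.2cm}

\textbf{Theorem 3.1.} \emph{If a domain has ratio at most
$\Lambda_3=4+2\sqrt3$, then $u,v>0$ everywhere and the domain supports
at least two triodes. For every $\Lambda'>\Lambda_3$ there is an
analytic domain of ratio less than $\Lambda'$ with no triode.}

\emph{Proof.} Under the normalization (1.2),
$$u(\theta)=\kappa-\kappa_3+\int_0^{2\pi/3}|\sin(\tau-\tfrac\pi6)|\,
\big|\rho(\theta+\tau)-1_{[0,\pi/6]}(\tau)\big|\,d\tau,\eqno(3.1)$$
and likewise for $v$, with $\rho(\theta-\tau)$. Take $\kappa=\kappa_3$.
Since $\rho$ is continuous, the integral is positive. By (T), the
maximum and the minimum of $h$ both give triodes.

Now let $\Lambda_3<\Lambda<\Lambda'$, and take the model with
$$\rho=1\ \mbox{ on }(-30\dg,30\dg)\cup(150\dg,210\dg),\qquad
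\rho=0\ \mbox{ elsewhere.}\eqno(3.2)$$
The three translates of $\rho$ by multiples of $120\dg$ add up to 1, so
$h$ is constant. Also $u(0)=u(\pi)=\kappa-\kappa_3<0$. After adding
$q=\epsilon\cos3\theta$, the critical points of $h$ are the multiples of
$60\dg$, so each critical triple contains $0$ or $\pi$. Hence $p_0+q$
excludes triodes for small $\epsilon>0$, and Lemma 2.2 applies.
\vspace{.2cm}

\emph{Remark 3.1.} Both halves of this proof are close to \cite{F}. The
inequality $r_{min}>\kappa_3r_{max}$ occurs in the proof of Proposition
3.2 there, as the weaker of two requirements; Lemma 2.1 removes the
other. The model (3.2) is a parallel curve of the constant-height
biangle of \cite{YB}, on which Freire's examples are based. Our example
is even, so an axis of symmetry does not force a triode, contrary to
observation (i) following Example 3.2 of \cite{F}.\vspace{.2cm}

There is also a sufficient condition which does not involve curvature.
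It shows that domains without triodes must be elongated.\vspace{.2cm}

\textbf{Proposition 3.2.} \emph{If
$\operatorname{diam}D\le\sqrt3\,\min b$, then $D$ supports a triode.}

\emph{Proof.} Rotate $D$ so that $h$ is maximal at $0$, and put the origin
at the common point of the three normals. The signed lengths of the
legs are then $l_0=p(0)$ and $l_\pm=p(\pm\frac{2\pi}3)$, and
$B(\pm\frac{2\pi}3)=-l_\pm N(\pm\frac{2\pi}3)$. These two points show that
$$\operatorname{diam}D\ge\tfrac{\sqrt3}2(l_++l_-),\qquad
p(\pm\tfrac\pi3)>\tfrac12l_\pm.$$
If there is no triode, we may assume $l_0\le0$. From
$h(\frac\pi3)\le h(0)$ we get $p(\pi)<l_0+\frac12(l_++l_-)$. Therefore
$b(0)<\frac12(l_++l_-)\le\operatorname{diam}D/\sqrt3$.\vspace{.5cm}

\textbf{4. Double triodes.}\vspace{.2cm}

\textbf{Theorem 4.1.} \emph{Suppose a domain has exactly two critical
chords, making an angle in $(\pi/3,\pi/2]$. If its ratio is at most
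$\Lambda_3$, it supports a double triode. For every
$\Lambda'>\Lambda_3$ there is an analytic domain of ratio less than
$\Lambda'$ which has exactly two critical chords, orthogonal to each
other, and no double triode.}

\emph{Proof.} The critical direction is found as in \cite{F},
Proposition 4.3. After a rotation, $b'>0$ on $(0,a)$ and $b'<0$ on
$(a,\pi)$, where $\frac\pi3<a<\frac{2\pi}3$. Then
$$Y'(\tfrac\pi3)=b'(\tfrac{2\pi}3)<0<b'(\tfrac\pi3)=Y'(\tfrac{2\pi}3).$$
So $Y'$ vanishes at some $\theta\in(\frac\pi3,\frac{2\pi}3)$, and there
$b'(\theta-\frac\pi3)>0$. The other four numbers in (DT) are positive by
Theorem 3.1.

For the example, let $\Lambda_3<\Lambda<\Lambda'$ and let $\rho$ take the
values $2-\sqrt3,\ 1,\ 0,\ 1$ on
$$(0,30\dg),\quad(30\dg,60\dg),\quad(60\dg,150\dg),\quad(150\dg,180\dg).$$
This defines a model, since
$2\int_0^\pi\rho\cos\theta\,d\theta=(2-\sqrt3)+(\sqrt3-1)-1=0$. On the three
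successive $30\dg$ subintervals of $(0,90\dg)$,
$$b''+b-2m=3-\sqrt3,\ 1,\ 0;\qquad Y''+Y-4m=1,\ 3-\sqrt3,\ 4-\sqrt3.$$
By Lemma 1.1, $b'>0$ and $Y'<0$ on $(0,90\dg)$. The critical points of
$Y$ mod $\pi$ are therefore $0$ and $90\dg$. At the first,
$b'(-60\dg)<0$. At the second, $u(30\dg)=\kappa-\kappa_3<0$. So $p_0$
excludes double triodes, and Lemma 2.2 applies with $q=0$.

Lemma 1.1 also shows that $b''$ is continuous and nonzero near $0$ and
$90\dg$. Its Fej\'er means converge uniformly near these points. Thus
the approximating widths, being even and $\pi$-periodic, eventually have
exactly these two critical points mod $\pi$.\vspace{.5cm}

\textbf{5. Hexagonal cells.}\vspace{.2cm}

\textbf{Theorem 5.1.} \emph{Every domain of ratio at most
$\Lambda_6=(5+\sqrt{21})/2$ supports a one-parameter family of hexagonal
cells. For every $\Lambda'>\Lambda_6$ there is an analytic domain of
ratio less than $\Lambda'$ with no hexagonal cell.}\vspace{.2cm}

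\emph{5.1 An identity for $\sigma_\pm$.} We first look for an analogue of
(3.1). Assume (1.2) and $G'(\theta+\frac\pi6)=0$. Using $\sum d_j=0$ to
eliminate $d_0$ from (2.1) gives
$$\sigma_\pm(\theta)=\tfrac{\sqrt3}2c_0-\tfrac12(d_1+d_2-d_{-1}-d_{-2})\pm\tfrac12d_3.$$
Set
$$\beta=\arccos\tfrac34\approx41.41\dg,\qquad\gamma=60\dg-\beta\approx18.59\dg,\qquad
\mu=\frac{\sqrt3}4-\frac3{4\sqrt7}\approx0.14954.$$
Subtract $\mu\int_S\rho(\theta+\phi)\cos\phi\,d\phi$, which is zero. The
result is
$$\sigma_\pm(\theta)=\kappa-\int_Sg(\phi)\rho(\theta+\phi)\,d\phi\pm\tfrac12d_3,$$
where $g$ is the even function given by
$$g(\phi)=\begin{cases}
-(\frac{\sqrt3}2-\mu)\cos\phi&\text{on }(0,30\dg),\\[2pt]
\frac12\sin(\phi-60\dg)+\mu\cos\phi=\frac1{\sqrt7}\sin(\phi-90\dg+\beta)&\text{on }(30\dg,90\dg),\\[2pt]
\frac12\sin(\phi-120\dg)+\mu\cos\phi=\frac1{\sqrt7}\sin(\phi-90\dg-\beta)&\text{on }(90\dg,150\dg),\\[2pt]
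\mu\cos\phi&\text{on }(150\dg,180\dg).
\end{cases}$$
The set where $g>0$ is $A=A_1\cup A_2\cup(-A_1)\cup(-A_2)$, with
$$A_1=(30\dg+\gamma,\,90\dg),\qquad A_2=(150\dg-\gamma,\,150\dg).$$
Since $\cos\gamma=(3+\sqrt{21})/8$,
$$\int_Ag=\frac2{\sqrt7}(2-\cos\beta-\cos\gamma)=\kappa_6.$$
Writing $e_\theta(\phi)=\rho(\theta+\phi)-1_A(\phi)$, we have
$ge_\theta\le0$, and so
$$\sigma_\pm(\theta)=\kappa-\kappa_6+\int_S|g|\,|e_\theta|\,d\phi\pm\tfrac12d_3.\eqno(5.1)$$

The intervals $A_1$ and $180\dg-A_2$ together fill $(30\dg,90\dg)$. It
follows that
$$\sum_{j=0}^51_A(\phi+j\pi/3)=2\quad\mbox{almost everywhere.}\eqno(5.2)$$

\emph{5.2 Examples without cells.} Let $\Lambda_6<\Lambda<\Lambda'$. We have
$\int_0^\pi1_A\cos\phi\,d\phi=\frac32-2\cos\beta=0$, so $\rho=1_A$ defines a
model. By (5.2), its function $G$ is constant. By (5.1),
$\sigma_+(0)=\kappa-\kappa_6<0$, so $\sigma_+<0$ on some interval
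$[-\delta,\delta]$. Add
$$q(\theta)=\frac{\epsilon\sin6\theta}{1+k\cos6\theta},\qquad0<k<1.$$
For $p_0+q$, the equation $G'(\theta+\frac\pi6)=0$ reads $\cos6\theta=k$. Fix
$k$ so close to 1 that every solution has a translate $\theta_j$ in
$[-\delta,\delta]$. Then $p_0+q$ excludes hexagonal cells for all small
$\epsilon>0$. Lemma 2.2 gives the second assertion of Theorem 5.1.
\vspace{.2cm}

\emph{5.3 Obstructed directions.} Now consider a domain satisfying (1.2)
with $\kappa=\kappa_6$. Call $\theta$ \emph{obstructed} if
$G'(\theta+\frac\pi6)=0$ and $\min\{\sigma_+(\theta),\sigma_-(\theta)\}\le0$.
Because of the term $d_3$, identity (5.1) does not rule this out. It does
force $\rho(\theta+\cdot)$ to be close to $1_A$, in two different senses.

Let $w=|g|$ for $|\phi|<150\dg$, and $w=0$ elsewhere. Let $\lambda$ be the
odd $\pi/3$-periodic function given on $(0,\frac\pi6)$ by
$$\lambda(\tau)=(\tfrac12\sin\tau-\mu\cos\tau)^+=\nu\,(\sin(\tau-\tau_0))^+.$$
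Here $\nu=\sqrt{\mu^2+1/4}\approx0.52188$ and
$\tau_0=\arctan2\mu\approx16.65\dg$. Put
$$E=\int_0^{\pi/6}\lambda\,d\tau=\nu-\frac{\sqrt3}4-\frac\mu2<0.0142.$$

We claim that
$$|g|\ge|\lambda|\ \mbox{ for }|\phi|<150\dg,\qquad
|g|-|\lambda|\ge\tfrac{\sqrt3}2\mu\ \mbox{ for }78\dg<|\phi|<102\dg.\eqno(5.3)$$
For $|\phi|<30\dg$ we have $|g|>0.6>|\lambda|$. For $30\dg<\phi<150\dg$ we have
$g=\frac12\sin\tau+\mu\cos\phi$, where $\tau\equiv\phi$ mod $60\dg$ and
$|\tau|<30\dg$. Since $|\cos\phi|\le\cos\tau$, the first inequality follows.
If $|\phi-90\dg|<12\dg$, then $|\tau|>\tau_0$, and $\sin\tau$ has the sign of
$\cos\phi$. So $|g|-|\lambda|=\mu|\cos\phi|+\mu\cos\tau$, which gives the
second.\vspace{.2cm}

\textbf{Lemma 5.2.} \emph{If $\theta$ is obstructed, then, with
$\osc G=\max G-\min G$,}
$$\int_Sw\,|e_\theta|\,d\phi\le E,\eqno(5.4)$$
$$\int_{|\phi|<150\dg}(|g|-|\lambda|)\,|e_\theta|\,d\phi\le\nu\osc G.\eqno(5.5)$$

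\emph{Proof.} On $(150\dg,210\dg)$ we have $e_\theta=\rho(\theta+\cdot)\in[0,1]$.
If $\sigma_\pm(\theta)\le0$, then (5.1) gives
\begin{align*}
\int_Sw\,|e_\theta|\,d\phi
&\le\int_{-\pi/6}^{\pi/6}(\mp\tfrac12\sin\tau-\mu\cos\tau)\,e_\theta(\pi+\tau)\,d\tau\\
&\le\mp\int_{-\pi/6}^{\pi/6}\lambda(\tau)\,e_\theta(\pi+\tau)\,d\tau.
\end{align*}
The last expression is at most $E$, which proves (5.4). It is also at most
$$\Big|\int_S\lambda\,e_\theta\,d\phi\Big|+\int_{|\phi|<150\dg}|\lambda|\,|e_\theta|\,d\phi.$$
Since $\lambda$ has mean zero, (5.2) gives
$$\int_S\lambda\,e_\theta\,d\phi=\int_{-\pi/6}^{\pi/6}\lambda(\tau)(G''+G)(\theta+\tau)\,d\tau
=\nu\,\big(G(\theta+\tau_0)-G(\theta-\tau_0)\big).$$
For the last step, integrate by parts on the two intervals
$\tau_0<|\tau|<\frac\pi6$, where $\lambda''+\lambda=0$. The terms at
$\pm\frac\pi6$ drop out, because $G'(\theta\pm\frac\pi6)=0$, $G$ has period
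$\frac\pi3$, and $\lambda'$ is even. This proves (5.5).\vspace{.2cm}

The function $\rho$ cannot be close to two different translates of $1_A$.
Precisely, on the symmetric difference
$Z_\epsilon=A\,\triangle\,(A+\epsilon)$ we have
$$|e_0(\phi)|+|e_\epsilon(\phi-\epsilon)|=1.\eqno(5.6)$$

\textbf{Lemma 5.3.} \emph{Any two obstructed directions are less than
$12\dg$ apart in $S$.}

\emph{Proof.} After a rotation, the directions are $0$ and
$\epsilon\in[0,180\dg]$. By (5.4) and (5.6),
$$C:=\int_{Z_\epsilon}\min\{w(\phi),w(\phi-\epsilon)\}\,d\phi\le2E<0.029.$$
We show that $C>0.036$ if $\epsilon\ge12\dg$. Let
$$E_0=\frac{1-\cos\gamma}{\sqrt7}>0.019.$$
This is the integral of $g$ over $A_2$. Since $g$ increases on $A_1$, it is
also a lower bound for the integral of $g$ over any subinterval of $A_1$ of
length $\gamma$.\vspace{.1cm}

(i) \emph{$12\dg\le\epsilon\le2\gamma$.} Since $2\gamma<\beta$, both intervals
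$(\pm90\dg,\pm90\dg+\epsilon)$ lie in $Z_\epsilon$. At $\phi=\pm90\dg+s$ the two
weights are $\sin(\beta-s)/\sqrt7$ and $\sin(\beta-\epsilon+s)/\sqrt7$. Hence
$$C\ge\frac4{\sqrt7}\int_{\epsilon/2}^\epsilon\sin(\beta-s)\,ds
=\frac8{\sqrt7}\sin\frac\epsilon4\,\sin\Big(\beta-\frac{3\epsilon}4\Big).$$
This is at least $\frac8{\sqrt7}\sin3\dg\sin13.5\dg>0.036$.\vspace{.1cm}

(ii) \emph{$2\gamma\le\epsilon\le180\dg-\gamma$.} Let $I=(-30\dg,30\dg)$. It is
disjoint from $A$; also $w>0.6$ on $I$ and $w\le\frac14$ on $A$. The sets
$A\cap(I+\epsilon)$ and $(A+\epsilon)\cap I$ are disjoint subsets of
$Z_\epsilon$. By evenness, each contributes
$f(\epsilon)=\int_{I+\epsilon}g^+$ to $C$.

If $\epsilon\le120\dg-\gamma$, then $I+\epsilon$ contains a subinterval of $A_1$
of length $\gamma$. If $\epsilon\ge120\dg$, it contains $A_2$. In both cases
$f(\epsilon)\ge E_0$. For $120\dg-\gamma<\epsilon<120\dg$,
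$$\sqrt7\,f'(\epsilon)=\sin(\epsilon-120\dg+\gamma)-\sin(\epsilon-60\dg-\gamma)<0,$$
so $f(\epsilon)\ge f(120\dg)\ge E_0$ again. Thus $C\ge2E_0$.\vspace{.1cm}

(iii) \emph{$\epsilon=180\dg-\xi$ with $0\le\xi\le\gamma$.} Note that
$g(\phi-180\dg)=-g(\phi)$ for $30\dg<|\phi|<150\dg$. If $\phi$ and $\phi+\xi$ both
lie in $A_1$, then $\phi\in Z_\epsilon$, and the two weights are
$g(\phi)\le g(\phi+\xi)$. These $\phi$ fill a subinterval of $A_1$ of length
$\beta-\xi>\gamma$, so they contribute at least $E_0$. The same holds for
$-A_1$, where the smaller weight is $g(\phi+\xi)$. Thus $C\ge2E_0$.
\vspace{.2cm}

\emph{5.4 Proof of existence.} Suppose the domain supports no cell. Since
$\Lambda_6<\Lambda_3$, Theorem 3.1 gives $u,v>0$. By (H), whenever
$G'(\theta+\frac\pi6)=0$, some $\theta_j$ is obstructed. Apply this at a
maximum and at a minimum of $G$. After a rotation we obtain obstructed
directions $0$ and $\epsilon$ such that $G(\frac\pi6)$ and
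$G(\frac\pi6+\epsilon)$ are the two extreme values of $G$, in some order. By
Lemma 5.3 we may take $0\le\epsilon<12\dg$.

The oscillation of $G$ is now of second order in $\epsilon$. Indeed, $G'$
vanishes at both extreme points, so integration by parts gives
$$\cos\frac\epsilon2\cdot\osc G=\Big|\int_{-\epsilon/2}^{\epsilon/2}
(G''+G)\big(\tfrac\pi6+\tfrac\epsilon2+s\big)\sin s\,ds\Big|
\le6\Big(1-\cos\frac\epsilon2\Big).$$
Here we used $6m\le G''+G\le6m+6$. Hence $\osc G\le\epsilon^2$.

On the other hand, add the inequalities (5.5) for the two directions. By
(5.3) the integrands are nonnegative. Keep only the contribution of the two
intervals $(\pm90\dg,\pm90\dg+\epsilon)\subset Z_\epsilon$. By (5.3) and (5.6),
$$\sqrt3\,\mu\,\epsilon\le2\nu\osc G\le2\nu\epsilon^2.$$
But $\sqrt3\mu/(2\nu)>0.24$, while $\epsilon<\pi/15<0.21$. So $\epsilon=0$, and
$G$ is constant. Now (5.5) and (5.3) force $\rho=1$ on $(78\dg,90\dg)$ and
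$\rho=0$ on $(90\dg,102\dg)$. This contradicts the continuity of $r$, and
Theorem 5.1 is proved.\vspace{.2cm}

\emph{Remark 5.1.} As in the proof of (5.4), identity (5.1) gives
$\sigma_\pm\ge\kappa-\kappa_6-E$ wherever the holonomy vanishes. This is
positive for $\Lambda=9/2$. So up to ratio $9/2$, \emph{every} critical point
of $G$ gives cells, and there are at least two distinct families.
\vspace{.5cm}

\textbf{6. Domains without Steiner networks.}\vspace{.2cm}

\emph{6.1 The example.} The examples without triodes in \cite{F} are small
perturbations of curves of constant height. We give up constant height, and
ask only that $h$ be monotone between two directions in which $u<0$. This
leaves enough freedom to make a leg of the double triode negative as well.
\vspace{.2cm}

\textbf{Theorem 6.1.} \emph{There is a domain of ratio less than $11$, whose
support function is an even trigonometric polynomial, and which supports no
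Steiner network other than critical chords. No domain sufficiently close to
it in the Hausdorff metric supports one either.}

\emph{Proof.} Let
$$\alpha=\arccos\tfrac{42}{43}\approx12.38\dg,\qquad
k=2\cos\alpha-1=\tfrac{41}{43},\qquad\kappa=0.087.$$
Then $\Lambda=1+\sqrt3/(2\kappa)<10.96$. Define $\rho$ on $[0,\pi]$ by
$$\rho=\begin{cases}
1&\text{on }(0,30\dg-\alpha)\cup(30\dg,30\dg+\alpha),\\
k&\text{on }(150\dg,180\dg),\\
0&\text{elsewhere.}\end{cases}$$
This defines a model $p_0$, since
$$\int_0^\pi\rho\cos\theta\,d\theta=\sin(30\dg-\alpha)+\sin(30\dg+\alpha)-\tfrac12-\tfrac k2=0.$$
We establish four properties of $p_0$.\vspace{.1cm}

(a) \emph{$u<0$ at $0$, $30\dg$ and $180\dg$.} Direct integration gives
\begin{align*}
\kappa-u(0)&=2\cos\alpha-1-\tfrac{\sqrt3}2=0.08746\ldots,\\
\kappa-u(30\dg)&=\cos(30\dg-\alpha)-\tfrac{\sqrt3}2=\tfrac{\sqrt{85}-\sqrt3}{86}=0.08706\ldots,\\
\kappa-u(180\dg)&=k\,(1-\tfrac{\sqrt3}2)=0.1277\ldots
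\end{align*}
All three numbers exceed $\kappa$.\vspace{.1cm}

(b) \emph{$G$ is constant.} Modulo $60\dg$, the intervals
$(-30\dg+\alpha,30\dg-\alpha)$ and $\pm(30\dg,30\dg+\alpha)$ tile one period. So
does $(150\dg,210\dg)$. Hence $G''+G=6m+1+k$, and Lemma 1.1 applies.
\vspace{.1cm}

(c) \emph{$h'\le0$ on $(0,60\dg)$.} There $h''+h-3m$ takes the successive values
$1,\,0,\,1+k,\,k$. Its jumps are $-1,\ 2\cos\alpha,\ -1$, at
$30\dg-\alpha,\ 30\dg,\ 30\dg+\alpha$. The solution of the boundary value problem
in Lemma 1.1 is
$$h'(\theta)=-\sin\big((\alpha-|\theta-30\dg|)^+\big),$$
since this function vanishes at both ends and its derivative has exactly
these jumps.\vspace{.1cm}

(d) \emph{$b'>0$ on $(0,90\dg)$.} There $b''+b-2m$ takes the successive values
$1+k,\,k,\,1,\,0$. Lemma 1.1, with $L=90\dg$, gives
$$b'=\Gamma_{30\dg-\alpha}+\Gamma_{30\dg+\alpha}-\tfrac2{43}\Gamma_{30\dg}.$$
From the formula for $\Gamma_s$,
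$$\Gamma_{30\dg+\alpha}\ge\frac{\cos(30\dg+\alpha)}{\cos30\dg}\,\Gamma_{30\dg}
>\tfrac12\Gamma_{30\dg},$$
and (d) follows.\vspace{.1cm}

Now let $q=\epsilon\cos3\theta+\epsilon^2\cos6\theta$, with $0<\epsilon<\frac14$ so
small that (a) persists for $p_0+q$. We check the three types in turn.

\emph{Triodes.} The perturbation adds
$-9\epsilon\sin3\theta\,(1+4\epsilon\cos3\theta)$ to $h'$. By (c), the new $h'$ is
negative on $(0,60\dg)$. By evenness and periodicity, its zeros are exactly
the multiples of $60\dg$. Each critical triple contains $0$ or $180\dg$, where
$u<0$.

\emph{Hexagonal cells.} By (b), the new $G$ is a constant plus
$6\epsilon^2\cos6\theta$. Its critical points are the multiples of $30\dg$. The
six ends of a cell would therefore include $B(0)$ or $B(30\dg)$, where $u<0$.

\emph{Double triodes.} For $p_0$, (b) and (1.1) give $Y'=-b'$. By (d), the
critical points of $Y$ mod $\pi$ are $0$ and $90\dg$. At the first,
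$b'(-60\dg)<0$. At the second, $u(30\dg)<0$. So $p_0$ excludes double triodes,
and by openness so does $p_0+q$ for small $\epsilon$.

Thus $p_0+q$ excludes all three types. The theorem follows from Lemma 2.2,
the openness proved in 2.4, and the classification.\vspace{.2cm}

\emph{6.2 How much pinching is needed.} The infimum $\Lambda_*$ defined in the
introduction is less than 11 by Theorem 6.1, and at least $\Lambda_3$ by
Theorem 3.1. We finish by showing that the second inequality is strict.
\vspace{.2cm}

\textbf{Proposition 6.2.} \emph{There is $\delta>0$ such that every domain of
ratio at most $\Lambda_3+\delta$ supports a triode or a double triode. Hence
$4+2\sqrt3<\Lambda_*<11$.}

\emph{Proof.} Otherwise there are domains $D_n$ supporting neither, with
ratios at most $\Lambda^{(n)}\downarrow\Lambda_3$. Normalize them by (1.2), and
translate them so that (1.3) holds. Along a subsequence, $\rho_n\to\rho$
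weakly$^*$ in $L^\infty$ and $p_n\to p$ in $C^1$. The limit satisfies (1.2)
with $\kappa=\kappa_3$.

By (T), $h_n$ has a maximum point and a minimum point at which
$u_n=v_n\le0$. The same then holds for $h$. After a rotation, these points are
$0$ and $\epsilon\in[0,\pi]$, in some order. By (3.1), $\rho=1$ within $30\dg$ of
each of them, and $\rho=0$ at distances between $30\dg$ and $120\dg$ from each
of them (almost everywhere). We claim that $\rho$ is the function (3.2).

If $\epsilon>0$, these conditions are compatible only for $\epsilon\ge150\dg$.
They then determine $\rho$ on all of $S$. The integral condition in (1.2)
becomes $T(0)+T(\epsilon)=0$, so $\epsilon=\pi$.

If $\epsilon=0$, then $h$ is constant, and so is $\sum_{j=0}^2\rho(\cdot+2j\pi/3)$.
This sum is at least 1 on $(-30\dg,30\dg)$, and it equals $\rho$ on
$(150\dg,210\dg)$. So it equals 1, and (3.2) follows again.

For (3.2), $h$ is constant, so $Y'=-b'$ by (1.1). Lemma 1.1 gives $b'>0$ on
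$(0,90\dg)$, and hence $Y'$ changes sign at $90\dg$. At that point the five
numbers in (DT) are $b'(30\dg)>0$ and four copies of $\kappa_3$. By $C^1$
convergence, $D_n$ supports a double triode for large $n$, a contradiction.

\end{document}
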